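\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Att}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}{\operatorname{len}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=$(\roman*)$}

\begin{document}

\title{Attainable persistence and spreading properties\\ of a diffusion mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We fix an arbitrary periodic diffusion mechanism in dimension $n\ge2$ and let the growth rate of a KPP equation range over all periodic functions. We determine the closure of the set of resulting dispersion relations, that is, of the families of principal eigenvalues which govern persistence and the spreading speeds in all directions. The answer is explicit. It depends on the mechanism only through one convex set in $\R^{n+1}$, built from the displacements and circulations of simple periodic curves, and this set is a complete invariant.

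We deduce that persistence implies spreading in every habitat if and only if the mechanism satisfies detailed balance. The same condition characterizes the equality of speeds in opposite directions and the uniqueness of the positive steady state. We also find the optimal bound on the speeds in terms of the ability of persistence, the largest possible asymmetry of the speeds, and the largest possible gap between global and local persistence. Under detailed balance, we characterize exactly which speeds can be prescribed in finitely many directions.

All isotropic $q$-diffusions satisfy detailed balance. With direction-dependent exponents or coefficients it generally fails, and a stationary habitat can then steer the whole population in any direction.
\end{abstract}

\section{Introduction}

This paper deals with the reaction-diffusion equation
\begin{equation}\label{eq:main}
\partial_tu=\M u+u\,(r(x)-u),\qquad t>0,\ x\in\R^n,\qquad n\ge2,
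\end{equation}
where the \emph{diffusion mechanism} $\M$ is an elliptic operator with periodic coefficients,
\begin{equation}\label{eq:M}
\M u=\nabla\cdot(A(x)\nabla u)-\nabla\cdot(b(x)u),
\end{equation}
and where the growth rate $r$, which we call the \emph{habitat}, is periodic too. For a given $\M$, we want to describe all the persistence and spreading properties that can be observed as $r$ varies.

The form \eqref{eq:M} contains the usual laws of heterogeneous diffusion. A first example is the $q$-diffusion $\nabla\cdot(D^{1-q}\nabla(D^qu))$, for which $A=D\,\mathrm{Id}$ and $b=-q\nabla D$. The values $q=0$, $1/2$ and $1$ give the laws of Fick, Stratonovich and Fokker-Planck. A second example is the anisotropic Fokker-Planck operator $\sum_{i,j}\partial_{ij}(A_{ij}u)$. A third one is
\begin{equation}\label{eq:qi}
\M u=\sum_{i=1}^n\partial_i\Big(D_i^{1-q_i}\,\partial_i\big(D_i^{q_i}u\big)\Big),
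\end{equation}
where each direction has its own law.

Boutillon, Kim and Roques \cite{BKR} studied the $q$-diffusion on the line. They showed that both the ability of persistence and the spreading speed depend on $q$, in a way that can be reversed by changing $r$. They also found properties common to all $q$: persistence is equivalent to spreading, and the speeds to the left and to the right are equal. They asked which new phenomena appear in higher dimensions, and proposed the model \eqref{eq:qi} with $D_i=D_i(x_i)$. Still on the line, Boutillon, Hamel and Roques \cite{BouHR} asked how persistence and speed constrain each other. For the Laplacian they proved that the speed is at most twice the square root of the ability of persistence, and that there is no converse bound.

In higher dimensions, the speeds are given by principal eigenvalues \cite{GF,Wei,BHN08}, and many bounds and monotonicity properties are known \cite{BHN05,Nad10}. Much less is known about the converse question of which behaviors actually occur. It was studied for bistable fronts by Ding and Giletti \cite{DG}. For stable norms and first-order Hamilton-Jacobi equations, realization results go back to Hedlund \cite{Hed}; see \cite{BB,BBF,JTY}, and \cite{LTY} for related inverse problems. For KPP equations on the line, the question belongs to the inverse spectral theory of Hill's operator \cite{MO}. We know of no answer for $n\ge2$, even for $\M=\Delta$.

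\paragraph{Problematic of this work.}
Persistence and all the spreading speeds of \eqref{eq:main} are encoded in one convex function $\lambda\mapsto k^\lambda[r]$ on $\R^n$, the dispersion relation. We ask which functions arise in this way, and which features of $\M$ decide the answer. Theorem~\ref{thm:main} solves this problem up to closure, for every mechanism and every $n\ge2$. It therefore yields the optimal form of any inequality between persistence and speeds that is valid in all habitats. It also shows where the one-dimensional properties of \cite{BKR} stop: they hold exactly under detailed balance.

\paragraph{Layout.}
Section~\ref{s:standard} fixes the setting. The results are stated in Section~\ref{s:results}, together with their main ingredients, and are discussed in Section~\ref{s:discussion}. All the proofs are in Section~\ref{s:proofs}.

\section{Main assumptions and standard properties}\label{s:standard}

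\subsection{Assumptions}

Throughout, $n\ge2$. The fields $A$ and $b$ are $\mathcal C^\infty$ and $\Z^n$-periodic, and $A(x)$ is symmetric and positive definite. A \emph{habitat} is a H\"older continuous function $r$ which is $L\Z^n$-periodic for some integer $L\ge1$. We write $\T_L=\R^n/L\Z^n$ and
\[
\omega:=A^{-1}b,\qquad |p|_A:=(p\cdot Ap)^{1/2},\qquad \|v\|:=(v\cdot A^{-1}v)^{1/2},
\]
so that $p\cdot v\le|p|_A\|v\|$ at each point. Lengths of curves are measured with $\|\cdot\|$, whereas $|\cdot|$ and $\dist$ are Euclidean. The \emph{circulation} along a curve $\gamma$ is $\int\omega(\gamma)\cdot\gamma'$.

We say that $\omega$ is \emph{closed} if $\partial_i\omega_j=\partial_j\omega_i$ for all $i,j$. We say that $\M$ satisfies \emph{detailed balance} if $\omega=\nabla\Psi$ for a periodic function $\Psi$. This means that the flux $bu-A\nabla u$ vanishes for the periodic density $u=e^\Psi$.

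\subsection{Standard persistence and spreading properties}

For $\lambda\in\R^n$, let $k^\lambda[r]$ be the principal eigenvalue of
\[
\mathcal L^\lambda:\ \varphi\mapsto e^{\lambda\cdot x}(\M+r)\big(e^{-\lambda\cdot x}\varphi\big)
\]
on $\T_L$, that is, the only eigenvalue with a positive eigenfunction. The \emph{dispersion relation} $\lambda\mapsto k^\lambda[r]$ is convex, real analytic and superlinear at infinity (see e.g.\ \cite{Nad09}). It is nondecreasing in $r$, and $k^\lambda[r+a]=k^\lambda[r]+a$ for constant $a$. In particular it is continuous in $r$ for the uniform norm.

As in \cite{BKR}, we call $k^0[r]$ the \emph{ability of persistence}. If $k^0[r]\le0$, bounded nonnegative solutions of \eqref{eq:main} tend to $0$. If $k^0[r]>0$, there is a unique positive periodic steady state $\bar u$. In that case the \emph{speed} in a unit direction $e$ and the \emph{spreading set} are
\begin{equation}\label{eq:FG}
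c^*[r](e):=\inf_{t>0}\frac{k^{te}[r]}{t},\qquad
\W[r]:=\{v\in\R^n:\ v\cdot\lambda\le k^\lambda[r]\text{ for all }\lambda\}.
\end{equation}
The set $\W[r]$ is compact and convex, and $c^*[r]$ is its support function. For a continuous, compactly supported initial condition $u_0\ge0$ with $u_0\not\equiv0$, one has, as $t\to+\infty$,
\[
u(t,tv)-\bar u(tv)\to0\ \text{ if }v\in\operatorname{int}\W[r],\qquad
u(t,tv)\to0\ \text{ if }v\notin\W[r];
\]
see \cite{GF,Wei,BHN08}. Speeds may be negative. If $k^\lambda[r]<0<k^0[r]$ for some $\lambda$, then $0\notin\W[r]$: the population persists globally but leaves every bounded region.

These quantities depend only on the linearization at $0$. The results about them therefore apply to any KPP nonlinearity $f$ with $\partial_uf(x,0)=r(x)$.

\section{Results}\label{s:results}

We first describe all attainable dispersion relations. We then derive a characterization of detailed balance, optimal bounds, and a description of spreading sets and speeds.

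\subsection{The attainable dispersion relations}

A function $k:\R^n\to\R$ is \emph{attainable} if it is a locally uniform limit of dispersion relations $\lambda\mapsto k^\lambda[r_\nu]$, where the $r_\nu$ are habitats. Let $\Att(\M)$ be the set of attainable functions.

A \emph{corridor} is a smooth injective curve $\gamma:\R\to\R^n$ such that $\|\gamma'\|=1$ and
\[
\gamma(s+\ell)=\gamma(s)+z\qquad\text{for some }\ell>0,\ z\in\Z^n\setminus\{0\}\text{ and all }s.
\]
Its \emph{signature} consists of its displacement and its circulation per unit length:
\[
(h,\sigma):=\frac1\ell\Big(z,\ \int_0^\ell\omega(\gamma(s))\cdot\gamma'(s)\de s\Big)\in\R^n\times\R.
\]
Let $\B=\B(\M)$ be the closure of the set of all signatures, and let $\B_0$ be its projection on $\R^n$.

\begin{proposition}\label{prop:B}
\begin{enumerate}
\item The set $\B$ is compact and convex, $\B=-\B$, and $0\in\operatorname{int}\B_0$.
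\item For all $(\lambda,\mu)\in\R^n\times\R$,
\begin{equation}\label{eq:infmax}
\max_{(h,\sigma)\in\B}(\lambda\cdot h+\mu\sigma)\le\inf_{\psi\in\mathcal C^\infty(\T_1)}\ \max_{\T_1}|\lambda+\mu\omega+\nabla\psi|_A,
\end{equation}
with equality if $n\ge3$ or if $\mu=0$.
\item One has $\B\subset\{\sigma=0\}$ if and only if $\M$ satisfies detailed balance, and $0\in\operatorname{int}\B$ if and only if $\omega$ is not closed.
\end{enumerate}
\end{proposition}

Thus $\B_0$ is the unit ball of the stable norm of the metric $A^{-1}$. The right-hand side of \eqref{eq:infmax} is the inf-max expression of Aubry-Mather theory \cite{CIPP}.

To $(h,\sigma)\in\R^n\times\R$ we associate the function
\[
Q_{h,\sigma}(\lambda):=(h\cdot\lambda)^2+\sigma\,(h\cdot\lambda).
\]
It is the dispersion relation of a population that lives on a line, with diffusivity $1$ and drift $\sigma$, when the line is mapped into $\R^n$ by $s\mapsto sh$. Our main result says that these functions generate everything.

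\begin{theorem}\label{thm:main}
A function $k:\R^n\to\R$ is attainable if and only if it is the supremum of a family of functions
\[
a+Q_{h,\sigma},\qquad a\in\R,\quad(h,\sigma)\in\B(\M).
\]
Smooth habitats suffice and, if $n\ge3$, they can be taken $\Z^n$-periodic. Moreover, for two mechanisms $\M$ and $\M'$,
\[
\Att(\M)\subset\Att(\M')\quad\Longleftrightarrow\quad\B(\M)\subset\B(\M').
\]
\end{theorem}

For $\M=\Delta$, the number $k^\lambda[r]$ is the effective Hamiltonian of the viscous cell problem $-\Delta w+|\lambda+\nabla w|^2+r=k^\lambda[r]$. The closure of the set of these effective Hamiltonians thus consists of the finite-valued suprema of functions $a+(h\cdot\lambda)^2$ with $|h|\le1$.

The proof has two ingredients. The first one gives the constraints.

\begin{proposition}\label{prop:touch}
For every habitat $r$ and every $\lambda_0\in\R^n$, there are $a\in\R$ and $(h,\sigma)\in\B$ such that $k^\lambda[r]\ge a+Q_{h,\sigma}(\lambda)$ for all $\lambda$, with equality at $\lambda_0$.
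\end{proposition}

We start from the variational formulas of Donsker and Varadhan \cite{DV} and Holland \cite{Hol}, which Nadin \cite{Nad10} applied to spreading speeds. For $b=0$, the proposition is close to Nadin's formula. In general we must also remove from the optimal flux the trajectories that do not escape, and turn the others into corridors. This step is what gives the exact answer in the plane, where a simple curve cannot use the same loop repeatedly.

The second ingredient shows that there are no other constraints. We call a finite family of corridors \emph{separated} if the induced maps $\R/\ell_j\Z\to\T_1$ are injective and have pairwise disjoint images.

\begin{proposition}\label{prop:build}
Let $\gamma_1,\dots,\gamma_N$ be corridors with signatures $(h_j,\sigma_j)$. Let $I\subset\R^N$ be compact and $R,\eps>0$. There are an integer $L$ and a continuous map $I\ni a\mapsto r_a\in\mathcal C^\infty(\T_L)$ such that
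\[
\Big|k^\lambda[r_a]-\max_{j}\big(a_j+Q_{h_j,\sigma_j}(\lambda)\big)\Big|\le\eps\qquad\text{for all }a\in I,\ |\lambda|\le R.
\]
If the corridors are separated, one can take $L=1$.
\end{proposition}

The idea of confining the motion to thin periodic tubes is Hedlund's \cite{Hed}. Here the confinement has a large diffusive cost. We compensate for it through the growth rate, without having to compute it. In the plane, corridors with different directions must cross, and we show that sparse crossings have a negligible effect.

\subsection{Persistence, spreading and detailed balance}

\begin{theorem}\label{thm:balance}
The following properties of $\M$ are equivalent.
\begin{enumerate}
\item $\M$ satisfies detailed balance.
\item For every habitat with $k^0[r]>0$, one has $c^*[r](e)>0$ for all $e$.
\item For every habitat with $k^0[r]>0$, one has $c^*[r](e)=c^*[r](-e)$ for all $e$.
\item For every habitat with $k^0[r]>0$, Equation~\eqref{eq:main} has only one positive bounded steady state.
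\end{enumerate}
If $(i)$ fails, then one smooth $\Z^n$-periodic habitat violates $(ii)$, $(iii)$ and $(iv)$ simultaneously.
\end{theorem}

That $(i)$ implies the other properties is classical after a change of unknown \cite{BHR05,Nad10}; see \cite{RT} for uniqueness in nonperiodic media. The converses are the new part.

For the operator \eqref{eq:qi} with periodic $D_i=D_i(x)$, we have $\omega_i=-q_i\partial_i\ln D_i$. This field has zero mean, so detailed balance is equivalent to $\omega$ being closed, that is, to
\begin{equation}\label{eq:crit}
\partial_i\partial_j\big(q_i\ln D_i-q_j\ln D_j\big)\equiv0\qquad\text{for all }i\ne j.
\end{equation}
Condition \eqref{eq:crit} holds for every isotropic $q$-diffusion, and also when $D_i=D_i(x_i)$. With a common coefficient $D_i=D$, it holds for all $D$ only if the $q_i$ are equal. With a common exponent $q_i=q$, it holds for all $D_1,\dots,D_n$ only if $q=0$.

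\subsection{Optimal bounds}

\begin{theorem}\label{thm:bounds}
Let $\kappa>0$ and let $e$ be a unit vector. Then:
\begin{enumerate}
\item $\displaystyle\sup_{k^0[r]=\kappa}c^*[r](e)=\max_{(h,\sigma)\in\B}\big(\sigma\,h\cdot e+2\sqrt\kappa\,|h\cdot e|\big)$, and one sequence of habitats approaches this bound uniformly in $e$;
\item $\displaystyle\sup_{k^0[r]=\kappa}\big(c^*[r](e)-c^*[r](-e)\big)=2\max_{(h,\sigma)\in\B}\sigma\,h\cdot e$;
\item $\displaystyle\sup_r\Big(k^0[r]-\min_{\lambda}k^\lambda[r]\Big)=\frac14\max_{(h,\sigma)\in\B}\sigma^2$.
\end{enumerate}
\end{theorem}

For $\M=\Delta$, item $(i)$ reads $c^*\le2\sqrt{k^0}$, as in \cite{BouHR}. Item $(iii)$ gives the smallest threshold on $k^0[r]$ above which spreading in all directions is guaranteed.

As an example, take \eqref{eq:qi} with $n=2$ and $D_1=D_2=D(x_1+x_2)$. The threshold in $(iii)$ is then exactly
\[
\frac{(q_1-q_2)^2}{8}\,\max\frac{(D')^2}{D}.
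\]
Indeed, the lines $x_1+x_2=\text{constant}$ are corridors with $\sigma^2=(q_1-q_2)^2(D')^2/(2D)$. The matching upper bound is \eqref{eq:infmax} with $(\lambda,\mu)=(0,1)$ and $\psi=\frac{q_1+q_2}2\ln D$.

\subsection{Spreading sets and prescribed speeds}

Limits of sets are taken in the Hausdorff distance, and compact convex sets are understood to be nonempty. We set
\[
\K:=\{\sigma h:\ (h,\sigma)\in\B\}.
\]
For an integer $m\ge1$, let $\M_m$ be the mechanism with coefficients $A(mx)$ and $m\,b(mx)$. In the examples of the Introduction, this only shrinks the period of the diffusion coefficients.

\begin{theorem}\label{thm:shapes}
\begin{enumerate}
\item Assume detailed balance and let $\kappa>0$. The limits of spreading sets of habitats with $k^0[r]=\kappa$ are exactly the compact convex sets $W$ such that
\[
W=-W\quad\text{and}\quad W\subset2\sqrt\kappa\,\B_0.
\]
\item For any mechanism, $\K$ is compact and convex. The limits of $\W[r_\nu]$ along sequences with $k^0[r_\nu]\to0^+$ are exactly the compact convex subsets of $\K$.
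\item Assume that $\omega$ is not closed. Then $\K$ is a neighborhood of $0$. Every compact convex subset of $\R^n$ is a limit of spreading sets of $\M_m$ once $m$ is large enough, and every convex function $\R^n\to\R$ is a locally uniform limit of dispersion relations of the mechanisms $\M_m$, $m\ge1$.
\end{enumerate}
\end{theorem}

Taking $W=\{v\}$ in $(ii)$ gives populations that travel as a narrow pack, at a velocity close to any chosen $v\in\K$.

Finitely many speeds can be prescribed exactly, and not only in the limit. The next result is a KPP counterpart of the question studied in \cite{DG}.

\begin{theorem}\label{thm:exact}
Assume detailed balance. Let $e_1,\dots,e_N$ be pairwise nonparallel unit vectors and let $c_1,\dots,c_N>0$. There is a habitat with $k^0[r]>0$ and $c^*[r](e_j)=c_j$ for all $j$ if and only if there are $v_1,\dots,v_N\in\R^n$ such that
\begin{equation}\label{eq:facets}
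v_j\cdot e_j=c_j\quad\text{for all }j,\qquad |v_j\cdot e_i|<c_i\quad\text{for all }i\ne j.
\end{equation}
\end{theorem}

Condition \eqref{eq:facets} says that each inequality $|v\cdot e_j|\le c_j$ is needed to define the polyhedron that they cut out together. It does not involve the mechanism.

\section{Discussion}\label{s:discussion}

\paragraph{General conclusions.}
In a given habitat, the outcome depends on the details of the diffusion law \cite{BKR}. The range of outcomes over all habitats depends, up to closure, only on $\B$. The component $h$ of this set measures how fast diffusion carries individuals through the medium. The component $\sigma$ measures how much the mechanism favors one direction of travel along a path. Every attainable dispersion relation can be imitated by a network of thin corridors, so no other habitat geometry produces a new effect at this level.

\paragraph{The choice of a diffusion law.}
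For an isotropic $q$-diffusion, $\B=\B_0\times\{0\}$ does not depend on $q$. This agrees with the observation of \cite{BKR} that a change of $q$ can be absorbed in $r$. The situation changes as soon as \eqref{eq:crit} fails. A population that follows Fick's law in one variable and the Fokker-Planck law in another, or an anisotropic Fokker-Planck law, can then persist while disappearing from every bounded region. No flow and no time dependence are involved. For a single equation with a $q$-diffusion on the line this is impossible, although asymmetric speeds do occur for systems \cite{GM}.

\paragraph{Limitations and extensions.}
Theorem~\ref{thm:main} describes a closure. Actual dispersion relations are analytic, so not every attainable function is one of them. The habitats that we construct have a large contrast $\max r-\min r$, and in dimension two their period may be a large multiple of that of $\M$. We do not determine the attainable set under a bound on the contrast, for a fixed period in the plane, or for random habitats.

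\section{Proofs and technical lemmas}\label{s:proofs}

\subsection{Two estimates for the principal eigenvalue}

Set
\[
p_\lambda:=\lambda+\frac\omega2,\qquad V:=r-\frac12\nabla\cdot b-\frac14|\omega|_A^2.
\]
Choosing $r$ is the same as choosing $V$. For a periodic vector field $p$, let
\[
H_pw:=\nabla\cdot(A\nabla w)-2Ap\cdot\nabla w-\nabla\cdot(Ap)\,w+|p|_A^2\,w.
\]
In factorized form, $H_p=(\nabla-p)\cdot A(\nabla-p)$ and $\mathcal L^\lambda=(\nabla-\lambda)\cdot A(\nabla-\lambda-\omega)+r$. Hence
\begin{equation}\label{eq:gauge}
\mathcal L^\lambda=H_{p_\lambda}+V,\qquad e^{\psi}H_p(e^{-\psi}w)=H_{p+\nabla\psi}\,w.
\end{equation}
For $\rho\in\mathcal C^2(\T_L)$ with $\rho\ge0$, we write
\[
F(\rho):=\int_{\T_L}\Big(V\rho-\frac{|\nabla\rho|_A^2}{4\rho}\Big),
\]
where the quotient is $0$ on $\{\rho=0\}$. This quotient is bounded, because Taylor's formula gives $|\nabla\rho|^2\le2\rho\,\max|D^2\rho|$.

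The next lemma is the form of the variational principles of \cite{DV,Hol,Nad10} that we need.

\begin{lemma}\label{lem:var}
Let $r$ be an $L\Z^n$-periodic habitat and let $\lambda\in\R^n$.
\begin{enumerate}
\item For all $\psi,\phi\in\mathcal C^\infty(\T_L)$ with $\phi>0$,
\[
k^\lambda[r]\le\max_{\T_L}\Big(V+\frac{\nabla\cdot(A\nabla\phi)}{\phi}+|p_\lambda+\nabla\psi|_A^2\Big).
\]
\item Let $\rho\in\mathcal C^2(\T_L)$, $\rho\ge0$, and let $X$ be a bounded measurable vector field on $\T_L$ with $\nabla\cdot(\rho X)=0$ in the sense of distributions. Then
\[
k^\lambda[r]\int_{\T_L}\rho\ \ge\ F(\rho)+\int_{\T_L}\rho\,\big(2X\cdot p_\lambda-\|X\|^2\big).
\]
\item Equality holds in $(ii)$ for some pair with $\rho>0$, $\int\rho=1$ and $X\in\mathcal C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=k^\lambda[r]$.

$(i)$ Let $P=p_\lambda+\nabla\psi$. By \eqref{eq:gauge}, there is a periodic $w>0$ with $(H_P+V)w=kw$. We multiply by $w$ and integrate. The terms that are linear in $P$ form the divergence $-\nabla\cdot(w^2AP)$, so
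\[
k\int w^2=-\int|\nabla w|_A^2+\int(V+|P|_A^2)w^2.
\]
We conclude with the identity
\[
-\int|\nabla w|_A^2=\int\frac{\nabla\cdot(A\nabla\phi)}{\phi}\,w^2-\int\phi^2\,|\nabla(w/\phi)|_A^2.
\]

$(ii)$ Write the principal eigenfunction of $\mathcal L^\lambda$ as $e^{-\psi}$, and let $P=p_\lambda+\nabla\psi$. Then \eqref{eq:gauge} gives $k=-\nabla\cdot(AP)+|P|_A^2+V$. We multiply by $\rho$, integrate and complete the square:
\[
k\int\rho=F(\rho)+\int_{\{\rho>0\}}\rho\,|Y|_A^2,\qquad Y:=P+\frac{\nabla\rho}{2\rho}.
\]
Now $|Y|_A^2\ge2X\cdot Y-\|X\|^2$, with equality if $X=AY$. Since $\rho X$ is divergence free, we have $\int\rho X\cdot\nabla\psi=0$ and
\[
\int X\cdot\nabla\rho=\lim_{\eta\to0^+}\int\rho X\cdot\nabla\ln(\rho+\eta)=0.
\]
Thus $\int\rho X\cdot Y=\int\rho X\cdot p_\lambda$, which proves $(ii)$.

$(iii)$ With $P$ as in $(ii)$, the operator $w\mapsto\nabla\cdot(A\nabla w)-2AP\cdot\nabla w$ has principal eigenvalue $0$. Its adjoint therefore has a positive $\mathcal C^2$ null function $\rho$, which we normalize by $\int\rho=1$. The equation for $\rho$ is $\nabla\cdot(A\nabla\rho+2\rho AP)=0$, that is, $\nabla\cdot(\rho AY)=0$. We take $X=AY$.
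\end{proof}

\subsection{Corridors and proof of Proposition~\ref{prop:B}}

Let $e$ be a unit vector. An \emph{$e$-bridge} is an injective $\mathcal C^1$ arc with nonvanishing derivative, on which $x\cdot e$ is minimal at the initial point and maximal at the final point. We borrow this notion from the theory of self-avoiding walks \cite{HW}.

\begin{lemma}\label{lem:bridge}
\begin{enumerate}
\item Given $N$ $e$-bridges, there is a corridor whose displacement, circulation and length over one period differ by at most $CN$ from the sums of those of the bridges. The constant $C$ depends only on $\M$.
\item Let $\beta_1,\dots,\beta_N:[0,\infty)\to\R^n$ be injective $\mathcal C^1$ curves with nonvanishing derivatives. Assume that the displacement, circulation and length of $\beta_j|_{[0,t]}$, divided by $t$, have finite limits $v_j$, $w_j$ and $l_j$ as $t\to\infty$. Assume also that $v_j\cdot e>0$ for all $j$ and some $e$. Then, for all $\tau_1,\dots,\tau_N>0$,
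\[
\frac{\sum_j\tau_j(v_j,w_j)}{\sum_j\tau_jl_j}\in\B.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ For any $x,y\in\R^n$ there is $z\in\Z^n$ such that $(x+z-y)\cdot e>0$ and $|x+z-y|\le2\sqrt n$. Using this, we translate each bridge in turn by an integer vector, so that it starts strictly beyond the end of the previous one in the direction $e$, and within distance $2\sqrt n$ of that end. We do the same with a second copy of the first bridge. We join consecutive bridges by segments and repeat the result periodically.

The bridges lie in disjoint closed slabs orthogonal to $e$, and the segments cross the gaps between the slabs. The curve $\gamma$ so obtained is therefore injective, and its period vector is a nonzero element of $\Z^n$.

It remains to smooth $\gamma$. At each corner, one tangent has a positive $e$-component and the other a nonnegative one, so they are not opposite. By periodicity, there is thus $s_0>0$ such that, on each interval of length $3s_0$, the component of $\gamma'$ in some fixed direction is positive. Also, $|\gamma(s)-\gamma(s')|$ has a positive lower bound on $\{|s-s'|\ge s_0\}$. Hence the mollifications of $\gamma$ at small scales are injective and have nonvanishing derivatives. Their derivatives converge to $\gamma'$ in $L^1_{loc}$, so their lengths and circulations converge. We reparametrize one of them by arc length.

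$(ii)$ Let $t_j^-$ minimize $\beta_j\cdot e$ on $[0,\infty)$. For large $t$, let $t_j^+$ maximize it on $[0,\tau_jt]$. Since $\beta_j(s)\cdot e\sim s\,v_j\cdot e$ as $s\to\infty$, we have $t_j^+/t\to\tau_j$. The arcs $\beta_j|_{[t_j^-,t_j^+]}$ are $e$-bridges. We apply $(i)$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
$(i)$ Signatures are bounded, and reversing a corridor changes the sign of its signature. So $\B$ is compact and symmetric.

If two signatures $\xi_1,\xi_2$ have linearly independent displacements $h_1,h_2$, then $h_1\cdot e>0$ and $h_2\cdot e>0$ for some $e$. Lemma~\ref{lem:bridge}$(ii)$ then gives $[\xi_1,\xi_2]\subset\B$. Since independence is an open condition, the same holds for any two points of $\B$ with independent displacements.

If the signatures $\xi_1,\xi_2$ have parallel displacements, let $\xi_3$ be the signature of a straight line in another direction. For $0<\eps<1$, the point $(1-\eps)\xi_2+\eps\xi_3$ is in $\B$, and its displacement is independent of $h_1$. The segment from $\xi_1$ to this point lies in $\B$, and we let $\eps\to0$. By density of the signatures, $\B$ is convex. The coordinate lines show that $\B_0$ spans $\R^n$, so $0\in\operatorname{int}\B_0$.

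$(ii)$ Let $\theta=\lambda+\mu\omega$ and let $S\ge0$ be the left-hand side of \eqref{eq:infmax}. For a corridor,
\[
\lambda\cdot h+\mu\sigma=\frac1\ell\int_0^\ell(\theta+\nabla\psi)(\gamma)\cdot\gamma'\le\max|\theta+\nabla\psi|_A,
\]
which proves \eqref{eq:infmax}. If $n\ge3$ or $\mu=0$, we claim that there is $C$ such that
\begin{equation}\label{eq:paths}
\int_\beta\theta\le S\len(\beta)+C\qquad\text{for every piecewise smooth path }\beta.
\end{equation}

Let $n\ge3$. We prolong $\beta$ by a segment of bounded length, so that its endpoints differ by a nonzero integer vector. This gives a closed curve in $\T_1$, which we mollify. By Whitney's general position theorem, embeddings of a circle into $\T_1$ are $\mathcal C^1$-dense among smooth maps. We thus get corridors with the same displacement and almost the same length and circulation, and \eqref{eq:paths} follows.

Let $\mu=0$ and $\lambda\ne0$. We may replace $\beta$ by a minimizing geodesic with the same endpoints, which is injective. Its subarc between a minimum and a maximum of $\lambda\cdot x$, suitably oriented, is a $\lambda/|\lambda|$-bridge. This bridge is no longer than $\beta$, and $\lambda\cdot x$ increases along it by at least $\int_\beta\theta$. Lemma~\ref{lem:bridge}$(i)$ gives \eqref{eq:paths}. The case $\lambda=0$, $\mu=0$ is trivial.

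We now use Ma\~n\'e's classical construction. Let $\psi(x)$ be the infimum of $S\len(\beta)-\int_\beta\theta$ over all paths from a point of $\Z^n$ to $x$. By \eqref{eq:paths}, $\psi$ is finite. It is periodic, and $\psi(y)-\psi(x)+\int_\beta\theta\le S\len(\beta)$ for every path $\beta$ from $x$ to $y$. Hence $\psi$ is Lipschitz and $|\theta+\nabla\psi|_A\le S$ almost everywhere. Mollifying $\psi$ gives equality in \eqref{eq:infmax}.

$(iii)$ If $\omega$ is closed, then $\omega=\bar\omega+\nabla\Psi$ with $\bar\omega$ constant and $\Psi$ periodic. Then $\B$ lies in the hyperplane $\sigma=\bar\omega\cdot h$. Since $\B_0$ spans $\R^n$, we have $\B\subset\{\sigma=0\}$ exactly when $\bar\omega=0$.

Suppose now that $\partial_i\omega_j\ne\partial_j\omega_i$ at some point $x_0$. Consider the line through $x_0$ in the $i$-th coordinate direction, and the periodic graph obtained from it by adding, near $x_0$, a small bump in the $j$-th direction. These two corridors have the same period vector. By Stokes' formula, their circulations differ. So the span of $\B$ contains $(0,1)$, and is therefore $\R^{n+1}$. As $\B$ is convex and symmetric, $0\in\operatorname{int}\B$.
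\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Proposition~\ref{prop:touch}]
Let $(\rho,X)$ be given by Lemma~\ref{lem:var}$(iii)$ at $\lambda_0$. The flow $\Phi_t$ of $X$ preserves the probability measure $\rho\de x$ on $\T_L$. For a continuous periodic function $G$, let
\[
\overline G(x):=\lim_{t\to\infty}\frac1t\int_0^tG(\Phi_s(x))\de s.
\]
By Birkhoff's theorem, this limit exists almost everywhere, and $\int_U\rho\,G=\int_U\rho\,\overline G$ for every invariant measurable set $U$. Let $O$ be the invariant set on which $\overline X$ exists and is nonzero. Then
\begin{equation}\label{eq:split}
\int_{O^c}\rho X=0,\qquad\nabla\cdot(\rho X\mathbf 1_O)=0.
\end{equation}
The second identity holds because $\overline{X\cdot\nabla\psi}=0$ for every smooth periodic $\psi$.

For $x\in O$, the forward orbit of $x$ in $\R^n$ is unbounded. It is thus neither a rest point nor a closed orbit, so it is injective with nonvanishing derivative. Lemma~\ref{lem:bridge}$(ii)$ with $N=1$ gives
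\[
\big(\overline X,\ \overline{X\cdot\omega}\big)\in\overline{\|X\|}\ \B\qquad\text{almost everywhere on }O.
\]
Let $E:=\int_O\rho\|X\|^2$, so that $\int_O\rho\|X\|\le\sqrt E$. We integrate over $O$. Since $\B$ is closed, convex and contains $0$, there is $(h,\sigma)\in\B$ such that
\[
\int_O\rho\,(X,\ X\cdot\omega)=\sqrt E\,(h,\sigma).
\]
If $E=0$, we choose $(h,\sigma)=0$.

By \eqref{eq:split}, Lemma~\ref{lem:var}$(ii)$ applies to $\rho$ and $X\mathbf 1_{O^c}+sX\mathbf 1_O$, for all $s\in\R$ and all $\lambda$. It gives
\[
k^\lambda[r]\ge a'+2s\sqrt E\,\Big(h\cdot\lambda+\frac\sigma2\Big)-s^2E,\qquad
a':=F(\rho)+\int_{O^c}\rho\,\big(X\cdot\omega-\|X\|^2\big).
\]
Here we used the first identity in \eqref{eq:split} to remove $\lambda$ from $a'$. Equality holds for $\lambda=\lambda_0$ and $s=1$. Maximizing over $s$, we obtain $k^\lambda[r]\ge a'+(h\cdot\lambda+\sigma/2)^2$, with equality at $\lambda_0$. We take $a=a'+\sigma^2/4$.
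\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:build}]
Let $\ell_j$ and $z_j$ be the length and the vector of one period of $\gamma_j$. Set
\[
\alpha_j:=a_j-\frac{\sigma_j^2}4,\qquad
\pi_j:=h_j\cdot\lambda+\frac{\sigma_j}2=\frac1{\ell_j}\int_0^{\ell_j}p_\lambda(\gamma_j)\cdot\gamma_j'.
\]
The function to approximate is $\max_j(\alpha_j+\pi_j^2)$. All estimates below are uniform in $|\lambda|\le R$ and $a\in I$.

Let $U_j:=\{x:\dist(x,\gamma_j)\le2d\}$. If the corridors are separated, we choose $d>0$ so small that the sets $U_j+w$, for $1\le j\le N$ and $w\in\Z^n/\Z z_j$, are pairwise disjoint. Otherwise we take $d=1$. The remaining parameters $\delta$, $\eta$, $\Lambda$ and $L$ are chosen in this order. In Steps 1 and 2, all functions on $\R^n$ are $z_j$-periodic, and $\int_j$ denotes the integral over $\R^n/\Z z_j$.

\paragraph{Step 1. A corrector along each corridor.}
Let
\[
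Y(s):=\pi_jA^{-1}(\gamma_j(s))\gamma_j'(s)-p_\lambda(\gamma_j(s)).
\]
The function $Y\cdot\gamma_j'=\pi_j-p_\lambda\cdot\gamma_j'$ has zero mean, so its primitive $G$ with $G(0)=0$ is periodic. In a tubular neighborhood of $\gamma_j$, let $\gamma_j(s(x))$ be the point of the curve closest to $x$, and set
\[
\psi_j(x):=G(s(x))+Y(s(x))\cdot\big(x-\gamma_j(s(x))\big).
\]
Then $\nabla\psi_j=Y$ on $\gamma_j$, and so $|p_\lambda+\nabla\psi_j|_A^2=\pi_j^2$ on $\gamma_j$. We multiply $\psi_j$ by a fixed cut-off function, equal to $1$ near $\gamma_j$, to make it smooth on $\R^n$ and supported in $\{\dist(\cdot,\gamma_j)<d\}$. It depends affinely on $\lambda$. Hence, for all small $\delta\in(0,d/2)$,
\begin{equation}\label{eq:tube}
|p_\lambda+\nabla\psi_j|_A^2\le\pi_j^2+\eps\qquad\text{on }\{\dist(\cdot,\gamma_j)\le2\delta\}.
\end{equation}

\paragraph{Step 2. A density and a flux along each corridor.}
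Let $g\ge0$ be a smooth function with integral $1$, supported in the ball of radius $\delta$ centered at $0$. Define $\rho_j$ and $X_j$ by
\[
\rho_j(x):=\frac1{\ell_j}\int_\R g(x-\gamma_j(s))\de s,\qquad
\rho_jX_j(x):=\frac1{\ell_j}\int_\R g(x-\gamma_j(s))\,\gamma_j'(s)\de s,
\]
with $X_j=0$ where $\rho_j=0$. The divergence of $\rho_jX_j$ is the integral of an $s$-derivative, so it vanishes. Moreover,
\[
\int_j\rho_j=1,\qquad\|X_j\|\le1+O(\delta),\qquad\int_j\rho_jX_j\cdot p_\lambda=\pi_j+O(\delta).
\]
We fix $\delta$ so small that \eqref{eq:tube} holds and
\begin{equation}\label{eq:flux}
\int_j\rho_j\big(2\pi_jX_j\cdot p_\lambda-\pi_j^2\|X_j\|^2\big)\ge\pi_j^2-\frac\eps3.
\end{equation}

For $\eta>0$, let $\phi_j:=\sqrt{\eta+\rho_j}$ and $V_j:=-\nabla\cdot(A\nabla\phi_j)/\phi_j$. The function $V_j$ vanishes outside the support of $\rho_j$. An integration by parts gives the equality in
\begin{equation}\label{eq:cost}
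\int_j\Big(V_j\rho_j-\frac{|\nabla\rho_j|_A^2}{4\rho_j}\Big)
=-\int_j\frac{|\nabla\rho_j|_A^2}{4\rho_j}\,\frac{\eta^2}{(\rho_j+\eta)^2}\ \ge\ -\frac\eps3.
\end{equation}
By dominated convergence, the inequality holds for small $\eta$. We fix such an $\eta$.

Finally, we fix smooth functions $\chi_j,\zeta_j$ with values in $[0,1]$ as follows. The function $\chi_j$ equals $1$ where $\dist(\cdot,\gamma_j)\le\delta$ and is supported where $\dist(\cdot,\gamma_j)<2\delta$. The function $\zeta_j$ equals $1$ where $\dist(\cdot,\gamma_j)\le d$ and is supported where $\dist(\cdot,\gamma_j)<2d$.

\paragraph{Step 3. Placing the corridors in a torus.}
For $y_j\in\Z^n$, let $U_j^\sharp:=U_j+y_j+L\Z^n$, seen as a closed subset of $\T_L$. Let
\[
Z:=\bigcup_{i\ne j}\big(U_i^\sharp\cap U_j^\sharp\big)
\]
be the set of crossings. If the corridors are separated, we take $L=1$, $y_j=0$ and $m_j=1$. Then $Z$ is empty.

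Otherwise, let $L$ be a large common multiple of the integers $\gcd(z_j)$, and let $m_j:=L/\gcd(z_j)$. Then $L\Z^n\cap\R z_j=\Z\,m_jz_j$. Distinct lines $w+\R z_j$ with $w\in L\Z^n$ are at distance at least $cL$ from each other, with $c>0$, and $U_j$ stays at bounded distance from $\R z_j$. So, for large $L$ and $w\in L\Z^n$, the set $U_j+w$ meets $U_j$ only if $w\in\Z z_j$.

Each $U_j^\sharp$ is covered by $O(L)$ unit cubes of $\T_L$. Choose the $y_j$ independently and uniformly in $\Z^n/L\Z^n$. A given point then belongs to $U_j^\sharp$ with probability $O(L^{1-n})$, so the expected volume of $Z$ is $O(L^{2-n})$. We can therefore fix the $y_j$ so that
\begin{equation}\label{eq:cross}
|Z|/m_j=O(1/L)\qquad\text{for all }j.
\end{equation}

In both cases, let $f$ be a $z_j$-periodic function supported in $U_j$. We denote by $f^\sharp$ the function equal to $f(\cdot-y_j-w)$ on $U_j+y_j+w$, for $w\in L\Z^n$, and to $0$ elsewhere. It is well defined on $\T_L$, and $\int_{\T_L}f^\sharp=m_j\int_jf$. Since $A$ and $\omega$ are $\Z^n$-periodic, the estimates of Steps 1 and 2 hold for all the translated copies.

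\paragraph{Step 4. The habitat.}
Set
\[
\phi:=\Big(\eta+\sum_j\rho_j^\sharp\Big)^{1/2},\qquad
\psi:=\sum_j\psi_j^\sharp,\qquad
\vartheta_j:=\chi_j^\sharp\prod_{i\ne j}(1-\zeta_i^\sharp).
\]
The field $\nabla\psi$ is bounded independently of $L$. We can thus choose $\Lambda$, independent of $L$, $a$ and $\lambda$, such that $|p_\lambda+\nabla\psi|_A^2\le\Lambda+\alpha_j$ everywhere, for all $j$. We define $r_a$ through
\[
V:=-\frac{\nabla\cdot(A\nabla\phi)}{\phi}+\Theta,\qquad
\Theta:=-\Lambda+\sum_j(\Lambda+\alpha_j)\,\vartheta_j.
\]
The function $V$ is smooth, independent of $\lambda$, affine in $a$, and bounded independently of $L$.

\paragraph{Step 5. Conclusion.}
By Lemma~\ref{lem:var}$(i)$, we have $k^\lambda[r_a]\le\max\big(\Theta+|p_\lambda+\nabla\psi|_A^2\big)$. Suppose that $\vartheta_j(x)>0$. Then $x$ is within distance $2\delta$ of a copy of $\gamma_j$, and at distance more than $d$ from the copies of the other corridors. Hence $\vartheta_i(x)=0$ for $i\ne j$, $\Theta(x)\le\alpha_j$, and $\nabla\psi(x)=\nabla\psi_j^\sharp(x)$. By \eqref{eq:tube}, the quantity to be maximized is at most $\alpha_j+\pi_j^2+\eps$ at $x$. If all the $\vartheta_j$ vanish at $x$, it is at most $\alpha_1$, by the choice of $\Lambda$. Therefore
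\[
k^\lambda[r_a]\le\max_j(\alpha_j+\pi_j^2)+\eps.
\]

For the lower bound, fix $j$ and apply Lemma~\ref{lem:var}$(ii)$ with $\rho=\rho_j^\sharp$ and $X=\pi_jX_j^\sharp$. On the support of $\rho_j^\sharp$ and outside $Z$, we have $V=V_j^\sharp+\alpha_j$. Using \eqref{eq:flux} and \eqref{eq:cost}, we get
\[
m_j\,k^\lambda[r_a]\ge m_j\Big(\alpha_j+\pi_j^2-\frac{2\eps}3\Big)-C|Z|,
\]
with $C$ independent of $L$. If $Z$ is empty, or by \eqref{eq:cross} if $L$ is large, this gives $k^\lambda[r_a]\ge\alpha_j+\pi_j^2-\eps$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the limit of the dispersion relations of habitats $r_\nu$, and fix $\lambda_0$. Proposition~\ref{prop:touch} gives points $(h_\nu,\sigma_\nu)\in\B$ and numbers $a_\nu=k^{\lambda_0}[r_\nu]-Q_{h_\nu,\sigma_\nu}(\lambda_0)$. These sequences are bounded. Passing to a subsequence, we find $a\in\R$ and $(h,\sigma)\in\B$ such that
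\begin{equation}\label{eq:touch}
k\ge a+Q_{h,\sigma}\ \text{ on }\R^n,\quad\text{with equality at }\lambda_0.
\end{equation}
As $\lambda_0$ is arbitrary, $k$ is a supremum of the required form.

Conversely, let $k$ be a finite-valued supremum of this form. On any ball, the functions $Q_{h,\sigma}$ with $(h,\sigma)\in\B$ are equi-Lipschitz and depend continuously on $(h,\sigma)$. So $k$ is a uniform limit, on that ball, of finite maxima $\max_j(a_j+Q_{h_j,\sigma_j})$ in which the $(h_j,\sigma_j)$ are signatures. Proposition~\ref{prop:build} shows that $k$ is attainable. If $n\ge3$, general position allows us to separate the corridors by a $\mathcal C^1$-small perturbation. This changes the signatures arbitrarily little, so $L=1$ suffices.

It is now clear that $\B(\M)\subset\B(\M')$ implies $\Att(\M)\subset\Att(\M')$. Assume the latter inclusion, and let $(h,\sigma)$ be a signature for $\M$, so that $h\ne0$. Then $Q_{h,\sigma}\in\Att(\M')$. By \eqref{eq:touch}, this function is touched from below at any given $\lambda_0$ by some $a+Q_{h',\sigma'}$ with $(h',\sigma')\in\B(\M')$. Comparing the growth at infinity, we get $h'=sh$ with $|s|\le1$. By symmetry of $\B(\M')$, we may assume $s\ge0$. With $t=h\cdot\lambda_0$, the equality of the gradients at $\lambda_0$ reads
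\[
s\sigma'-\sigma=2t\,(1-s^2).
\]
The left-hand side is bounded, so $s\to1$ as $t\to\pm\infty$. Taking limits along subsequences, we find $(h,\sigma_\pm)\in\B(\M')$ with $\sigma_-\le\sigma\le\sigma_+$. By convexity, $(h,\sigma)\in\B(\M')$. Hence $\B(\M)\subset\B(\M')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:balance}}

We first record how speeds depend on the dispersion relation. For a convex function $k:\R^n\to\R$ with $k(0)>0$, let $c[k](e):=\inf_{t>0}k(te)/t$.

\begin{lemma}\label{lem:cont}
The function $c[k]$ is the support function of the nonempty compact convex set $\{v:\ v\cdot\lambda\le k(\lambda)\text{ for all }\lambda\}$. If convex functions $k_\nu$ converge to $k$ locally uniformly, then $c[k_\nu]\to c[k]$ uniformly on the unit sphere, and so the associated sets converge.
\end{lemma}

\begin{proof}
The map $\lambda\mapsto\inf_{s>0}s\,k(\lambda/s)$ is positively homogeneous. It is convex, because $(s,\lambda)\mapsto s\,k(\lambda/s)$ is. It is finite, because it is bounded below by $v\cdot\lambda$ for any subgradient $v$ of $k$ at $0$. This proves the first statement.

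For $t\ge R$, convexity gives $k(te)/t\ge(k(Re)-k(0))/R$. So restricting the infimum to $t\le R$ changes it by at most $k(0)/R$, and likewise for $k_\nu$. Since $k(0)>0$, small values of $t$ play no role, uniformly in $e$ and in large $\nu$. On a compact interval of $(0,\infty)$, the quotients converge uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Assume $(i)$, with $\omega=\nabla\Psi$. Then $\sigma=0$ on $\B$. By Theorem~\ref{thm:main}, every dispersion relation is even and minimal at $0$. Together with superlinearity, this gives $(ii)$ and $(iii)$. By \eqref{eq:gauge}, the substitution $u=e^{\Psi/2}w$ turns the stationary equation into
\[
\nabla\cdot(A\nabla w)+w\,(V-e^{\Psi/2}w)=0.
\]
By \cite[Theorem 2.4]{BHR05}, such a self-adjoint periodic logistic equation has at most one positive bounded solution when $0$ is linearly unstable. This gives $(iv)$.

Assume that $(i)$ fails. The proof of Proposition~\ref{prop:B}$(iii)$ provides a corridor with $\sigma\ne0$ which is a $1$-periodic graph over a coordinate axis, and which is therefore separated. The function $\sigma^2/8+Q_{h,\sigma}$ equals $\sigma^2/8$ at $0$ and $-\sigma^2/8$ at $\lambda_1:=-\sigma h/(2|h|^2)$. Proposition~\ref{prop:build} gives a smooth $\Z^n$-periodic $r$ with
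\[
k^{\lambda_1}[r]<0<k^0[r].
\]
For $e=\lambda_1/|\lambda_1|$, we get $c^*[r](e)<0$. Since $\W[r]$ is nonempty, $c^*[r](-e)\ge-c^*[r](e)>0$. So $(ii)$ and $(iii)$ fail.

For $(iv)$, we use the usual sub- and supersolutions for KPP fronts. The convex function $t\mapsto k^{t\lambda_1}[r]$ has a zero $t_0\in(0,1)$ and is negative on $(t_0,1]$. Fix $t_1\in(t_0,\min(1,2t_0))$. For $i=0,1$, let $E_i:=e^{-t_i\lambda_1\cdot x}\varphi_i$, where $\varphi_i$ is a principal eigenfunction of $\mathcal L^{t_i\lambda_1}$. Set
\[
u_+:=\min(\bar u,E_0),\qquad u_-:=\max(0,E_0-CE_1).
\]
Since $(\M+r)E_0=0$, the function $u_+$ is a stationary supersolution. If $C$ is large, then $\lambda_1\cdot x$ is large on the nonempty set $\{u_->0\}$. On this set we then have $E_0\le\bar u$ and, as $t_1<2t_0$,
\[
(\M+r)u_-=C\,|k^{t_1\lambda_1}[r]|\,E_1\ge E_0^2\ge u_-^2.
\]
So $u_-$ is a subsolution and $u_-\le u_+$. There is a steady state between them, which is positive by the strong maximum principle. It is bounded and has infimum $0$, so it differs from $\bar u$.
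\end{proof}

\subsection{Proof of Theorems~\ref{thm:bounds}, \ref{thm:shapes} and \ref{thm:exact}}

We will use two facts. First, for $a\ge0$,
\begin{equation}\label{eq:one}
\inf_{t>0}\frac{a+Q_{h,\sigma}(te)}t=\sigma\,h\cdot e+2\sqrt a\,|h\cdot e|.
\end{equation}
Second, if $k$ is attainable and $k(0)=\kappa>0$, then $c[k]$ is a uniform limit of speeds of habitats with $k^0[r]=\kappa$. This follows from Lemma~\ref{lem:cont}, after adding small constants to the approximating habitats.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Let $k^0[r]=\kappa$ and $c=c^*[r](e)$. The infimum in \eqref{eq:FG} is reached at some $t_0>0$. We apply Proposition~\ref{prop:touch} at $t_0e$. Evaluating the resulting inequality at $\lambda=0$ gives $a\le\kappa$. The differentiable function $t\mapsto k^{te}[r]$ is touched from below at $t_0$ both by $ct$ and by $a+Q_{h,\sigma}(te)$. These two functions thus have the same value and the same derivative at $t_0$, which gives
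\[
a=t_0^2(h\cdot e)^2\ge0,\qquad c=\sigma\,h\cdot e+2\sqrt a\,|h\cdot e|.
\]
By \eqref{eq:one}, we also have $c^*[r](-e)\ge-\sigma\,h\cdot e+2\sqrt a\,|h\cdot e|$. This proves the upper bounds in $(i)$ and $(ii)$.

The function $\kappa+\max_{\B}Q_{h,\sigma}$ is attainable. By \eqref{eq:one}, its speed is at least the right-hand side of $(i)$, in every direction. This completes $(i)$. The attainable functions $\kappa+Q_{h,\sigma}$ and \eqref{eq:one} complete $(ii)$.

For $(iii)$, Proposition~\ref{prop:touch} at $\lambda_0=0$ gives $k^\lambda[r]\ge k^0[r]+Q_{h,\sigma}(\lambda)\ge k^0[r]-\sigma^2/4$ for some $(h,\sigma)\in\B$. Conversely, for every signature, $Q_{h,\sigma}$ is attainable. It equals $0$ at $0$ and $-\sigma^2/4$ at $-\sigma h/(2|h|^2)$. We conclude by the density of the signatures in $\B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
We denote by $S_W$ the support function of a compact convex set $W$.

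$(i)$ The conditions are necessary by Theorem~\ref{thm:bounds}$(i)$--$(ii)$. If $W$ satisfies them, then
\[
k(\lambda):=\kappa+\max_{h\in W/(2\sqrt\kappa)}(h\cdot\lambda)^2=\kappa+\frac{S_W(\lambda)^2}{4\kappa}
\]
is attainable, and $c[k]=S_W$.

$(ii)$ Clearly $\K$ is compact. Let $(h_i,\sigma_i)\in\B$ and $\tau_i>0$ for $i=1,2$, with $\tau_1+\tau_2=1$, and let $\sigma:=(\sum_i\tau_i\sigma_i^2)^{1/2}$. If $\sigma=0$, then $\sum_i\tau_i\sigma_ih_i=0\in\K$. Otherwise $\sum_i\tau_i|\sigma_i|/\sigma\le1$, so the point
\[
\sum_i\frac{\tau_i\sigma_i}{\sigma}\,(h_i,\sigma_i)=:(h,\sigma)
\]
belongs to $\B$. It satisfies $\sigma h=\sum_i\tau_i\sigma_ih_i$. Thus $\K$ is convex.

By Theorem~\ref{thm:bounds}$(i)$, we have $c^*[r]\le S_\K+C\sqrt{k^0[r]}$. So every limit set is a compact convex subset of $\K$. Conversely, let $W\subset\K$ be compact and convex. For $\kappa>0$, the function
\[
k:=\kappa+\max\{Q_{h,\sigma}:\ (h,\sigma)\in\B,\ \sigma h\in W\}
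\]
is attainable, and $S_W(\lambda)\le k(\lambda)-\kappa\le S_W(\lambda)+C|\lambda|^2$. Hence $S_W\le c[k]\le S_W+2\sqrt{C\kappa}$ on the unit sphere. We let $\kappa\to0$.

$(iii)$ By Proposition~\ref{prop:B}$(iii)$, there is $\delta>0$ such that $\B$ contains all $(h,\sigma)$ with $|h|\le\delta$ and $|\sigma|\le\delta$. So $\K$ contains the ball of radius $\delta^2$ centered at $0$. The change of corridors $\gamma(s)\mapsto\gamma(ms)/m$ shows that $\B(\M_m)=\{(h,m\sigma):(h,\sigma)\in\B\}$. The set $\K$ associated with $\M_m$ is therefore $m\K$, and the statement on sets follows from $(ii)$.

Finally, a convex function is a locally uniform limit of finite maxima of affine functions $a+v\cdot\lambda$. Each of these is the limit of $a+Q_{\eps v,1/\eps}$ as $\eps\to0$. For small $\eps$ and then large $m$, we have $(\eps v,1/\eps)\in\B(\M_m)$. We conclude with Theorem~\ref{thm:main}.
\end{proof}

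\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $r$ have the prescribed speeds, and choose $v_j\in\W[r]$ with $v_j\cdot e_j=c_j$. Since $\W[r]$ is symmetric, $|v_j\cdot e_i|\le c_i$. Suppose that equality holds for some $i\ne j$. The infima in \eqref{eq:FG} are reached, so the nonnegative convex function $\lambda\mapsto k^\lambda[r]-v_j\cdot\lambda$ vanishes at a nonzero multiple of $e_j$ and at a nonzero multiple of $e_i$. It then vanishes on the segment between these two points and, by analyticity, on a whole line. This contradicts superlinearity. So \eqref{eq:facets} holds.

Conversely, assume \eqref{eq:facets}. Choose $\kappa$ so large that $h_j:=v_j/(2\sqrt\kappa)\in\B_0$ for all $j$. Choose $\eps\in(0,1)$ such that $\eps+(v_i\cdot e_j/c_j)^2<1$ for all $i\ne j$. For $a$ in the cube $I:=[\kappa(1-\eps),\kappa(1+\eps)]^N$, let
\[
k_a(\lambda):=\max_i\big(a_i+(h_i\cdot\lambda)^2\big).
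\]
On the face $a_j=\kappa(1+\eps)$, \eqref{eq:one} gives $c[k_a](e_j)\ge\sqrt{1+\eps}\,c_j>c_j$. On the face $a_j=\kappa(1-\eps)$, we take $t=2\kappa/c_j$ and get
\[
k_a(te_j)=\max_i\Big(a_i+\kappa\,\frac{(v_i\cdot e_j)^2}{c_j^2}\Big)<2\kappa=c_jt,
\]
so $c[k_a](e_j)<c_j$.

We approximate the points $(h_i,0)$ by signatures and apply Proposition~\ref{prop:build}. This gives a continuous family $(r_a)_{a\in I}$ whose dispersion relations are as close as we wish to $k_a$ on any given ball, uniformly in $a$. By Lemma~\ref{lem:cont} and the compactness of $I$, we can arrange that $k^0[r_a]>0$ on $I$, and that each continuous function $a\mapsto c^*[r_a](e_j)-c_j$ has opposite signs on the two faces above. By the Poincar\'e-Miranda theorem, these $N$ functions have a common zero in $I$.
\end{proof}

\end{document}
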